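# The Hardness of Approximating Oriented Dilation

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be an undirected graph on $n$ points in a metric space. The *oriented dilation* of an orientation of $G$ is the largest ratio, over all pairs of points, between the shortest closed walk through the pair and the smallest triangle through the pair. Minimising it is NP-hard. It has been open whether the minimum can be approximated within a constant factor, and whether the problem stays hard for plane graphs or complete graphs.

We prove that, for every $\varepsilon>0$, approximating the minimum within a factor $(\log n)^{1-\varepsilon}$ is NP-hard. This holds for cubic graphs in their own shortest-path metric, and for Euclidean graphs of maximum degree three in $\mathbb R^2$. The proof relates short directed cycles to the chromatic number of a graph of large girth.

For complete graphs in metric spaces, we show that the best ratio achievable in polynomial time is exactly $3/2$, unless P = NP. We also rule out polynomial-time approximation schemes for plane graphs and for complete graphs in the Euclidean plane.

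## 1 Introduction

Oriented spanners, introduced by Buchin et al. [4], model networks in which every link is one-way. Their quality is measured by comparing the round trip between two points with the smallest triangle that contains both. A natural way to build one is to choose a good undirected graph first and its directions afterwards. This raises the question of how well a given graph can be oriented.

Formally, let $\operatorname{opt}(G)$ be the smallest oriented dilation of an orientation of $G$. Buchin, Kalb, Maheshwari, Odak, Rehs, Smid and Wong [5] proved that deciding $\operatorname{opt}(G)\le 1.043$ is NP-hard in the Euclidean plane. Their reduction leaves room for a good approximation algorithm. They also asked whether the problem is NP-hard for plane graphs or for complete graphs.

The complete case is the problem of finding the best oriented spanner of a point set when the number of edges is unrestricted. Bhore et al. [3] and Filtser and Spector [11] recently gave polynomial-time algorithms that achieve dilation $3/2$ in every metric space. This matches a four-point example [6], but does not tell us how close to the optimum of a given instance one can get.

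For unweighted graphs, the subject goes back to Robbins [18] and to Chvátal and Thomassen [7]. The latter showed that every graph can be oriented so that each edge on a $k$-cycle lies on a directed cycle of length at most $(k-2)2^{\lfloor (k-1)/2\rfloor}+2$. Later work has mostly concerned the diameter of the orientation (see [2, 12]).

In this paper, we show that $\operatorname{opt}(G)$ is NP-hard to approximate within $(\log n)^{1-\varepsilon}$, even in $\mathbb R^2$ (Theorem 7). To our knowledge, this is the first superconstant hardness result for the problem. In general metrics, it also excludes any guarantee that is polynomial in $\operatorname{opt}(G)$. We do not give a matching algorithm.

The usual wire gadgets do not give such a gap, since a short cycle can be redirected at a small additive cost for all other pairs. We instead build a graph in which one repair forces further repairs. These spread along a tree whose size is exponential in a chromatic number.

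We also answer both questions of [5]. The problem has no approximation scheme for plane graphs (Theorem 9) or for complete graphs in $\mathbb R^2$ (Theorem 12). For complete graphs in metric spaces, it is NP-hard to beat the ratio $3/2$ (Theorem 11), so the algorithms of [3, 11] are optimal approximation algorithms.

## 2 Preliminaries

The length of an edge $pq$ is the distance $|pq|$ of its endpoints. A graph is *Euclidean* if its points lie in $\mathbb R^2$, and *plane* if moreover its straight-line edges do not cross. A *tournament* is an orientation of a complete graph. Logarithms have base two unless indicated.

Let $|\Delta^*(p,q)|$ be the minimum of $|pq|+|px|+|xq|$ over all points $x\ne p,q$. Let $|C_{\vec G}(p,q)|$ be the length of a shortest closed walk through $p$ and $q$ in the oriented graph $\vec G$, or $\infty$ if there is none.

**Definition 1 (oriented dilation [4, 5]).** The oriented dilation of a pair $p\neq q$ is $|C_{\vec G}(p,q)|/|\Delta^*(p,q)|$. The oriented dilation of $\vec G$ is the maximum over all pairs.

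Note that $|\Delta^*(p,q)|\ge 2|pq|$.

### 2.1 Directed Cycles and Dilation

For an edge $e$ of $\vec G$, let $\ell(e)$ be the least number of edges of a directed cycle through $e$. Given *budgets* $b(e)$, we write
$$\operatorname{cyc}_b(G)=\min_{\vec G}\ \max_e\ \ell(e)/b(e).$$
We omit $b$ if all budgets are one.

**Lemma 2.** A connected cubic graph $G$ in its own shortest-path metric satisfies $\operatorname{cyc}(G)/4\le \operatorname{opt}(G)\le \operatorname{cyc}(G)/2$.

*Proof.* For an edge $pq$ we have $|C_{\vec G}(p,q)|=\ell(pq)$ and $|\Delta^*(p,q)|\le4$. For any pair, concatenating directed cycles along a shortest path gives $|C_{\vec G}(p,q)|\le |pq|\max_e\ell(e)$. ∎

**Lemma 3.** Let $G$ be a connected bridgeless cubic graph with budgets in $\{1,\dots,30\}$. In polynomial time, we can construct a number $\Lambda>0$ and a Euclidean subdivision $G'$ of $G$ such that
$$\Lambda\operatorname{cyc}_b(G)\le \operatorname{opt}(G')\le 1.02\,\Lambda\operatorname{cyc}_b(G).$$
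If $G$ is planar, then $G'$ is plane.

*Proof.* Draw $G$ with straight edges on a grid of polynomial size. If $G$ is planar, use a drawing without crossings [8]. Otherwise, put the vertices on a parabola. Every edge has a point at inverse-polynomial distance from all other edges. After scaling, these points are the centres of disjoint disks of radius $10$, each meeting only its own edge.

Let $W\ge1000$ be a polynomially bounded integer that exceeds all edge lengths. Near the centre of each disk, replace a piece of the edge by a zigzag of height about one. Choose the number of teeth so that the edge becomes a path of length between $W$ and $1.01W$.

On a straight part of the path of $e$, inside its disk and away from the zigzag, insert three consecutive vertices. We call them the *probe* of $e$. Their degenerate triangle has perimeter between $\eta b(e)/1.005$ and $\eta b(e)$, where $\eta$ is chosen below. Since no length is prescribed exactly, rational coordinates of polynomial size suffice. For small $\eta$, vertices that are not in a common probe have distance at least some inverse polynomial $\delta$, independent of $\eta$.

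An orientation of finite dilation is strongly connected. It therefore directs each subdivided edge consistently, and corresponds to a strongly connected orientation of $G$. Put $\Lambda=W/\eta$.

For two points in the probe of $e$, the smallest triangle is the probe. The shortest closed walk has length between $W\ell(e)$ and $1.01W\ell(e)$. Their dilation is thus between $\Lambda\ell(e)/b(e)$ and $1.02\Lambda\ell(e)/b(e)$, and in particular at least $\Lambda/10$. Any other pair has dilation at most $1.01W|E(G)|/\delta$. This is below $\Lambda/10$ when $\eta$ is a sufficiently small inverse polynomial. ∎

### 2.2 Hard Problems and Expanders

We use the following known results.

**Fact A (Feige, Halldórsson, Kortsarz and Srinivasan [10], building on Petrank [16]).** There is a constant $\psi>0$ for which it is NP-hard to distinguish $3$-colourable $5$-regular graphs from $5$-regular graphs in which every assignment of three colours leaves at least a $\psi$-fraction of the edges monochromatic.

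**Fact B (Pilz [17]).** $3$-SAT is NP-hard even if we are given a path through all clause vertices whose addition keeps the incidence graph planar.

**Fact C (explicit expanders and their powers, see [9]).** For every $\lambda>0$ there is a constant $D$ with the following property. On any number of vertices, one can construct in polynomial time a $D$-regular multigraph whose normalised adjacency matrix has norm at most $\lambda$ on the vectors orthogonal to the constants.

**Fact D (Lubotzky, Phillips and Sarnak [14]).** Let $p,q\equiv1\pmod 4$ be primes with $q>p^8$. In time polynomial in $q$, one can construct a bipartite $(p+1)$-regular graph with $q(q^2-1)/2$ vertices on each side and girth at least $2\log_p q$, whose biadjacency matrix has second singular value at most $2\sqrt p$.

The graph in Fact D is $X^{p,q}$ if this is bipartite, and its bipartite double cover otherwise.

## 3 Logarithmic Hardness of Orientation

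This section proves our main result. The reduction has four steps:

1. Construct a graph $\Gamma$ of small degree and almost logarithmic girth whose chromatic number $\chi(\Gamma)$ is hard to estimate (Section 3.1).
2. Turn $\Gamma$ into a cubic graph $R(\Gamma)$ with one cycle for each vertex of $\Gamma$.
3. Bound $\operatorname{cyc}(R(\Gamma))$ from above and below in terms of $\chi(\Gamma)$.
4. Pass to oriented dilation by Lemmas 2 and 3.

We begin with Step 2. Let $\Gamma$ be a connected simple graph of minimum degree at least two. Fix a cyclic order of the neighbours of each vertex. The *ribbon graph* $R(\Gamma)$ is defined as follows.

- For each edge $xy$ of $\Gamma$, it has two vertices $(x,y)$ and $(y,x)$. They are joined by an edge, the *gate* of $xy$.
- If $x$ has neighbours $y_1,\dots,y_k$ in cyclic order, it has an edge from $(y_i,x)$ to $(x,y_{i+1})$ for each $i$ modulo $k$. These are the *connectors* of $x$.

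The connectors and gates at $x$ form a cycle with $2\deg(x)$ edges, which we traverse as
$$C_x:\quad (x,y_1),\ (y_1,x),\ (x,y_2),\ (y_2,x),\ \dots$$
The cycles $C_x$ and $C_y$ pass through the gate of $xy$ in opposite directions. We regard directed cycles as unit flows, so they can be added and negated.

The graph $R(\Gamma)$ is simple, connected, bridgeless and cubic. If the cyclic orders come from a plane embedding of $\Gamma$, then $R(\Gamma)$ is planar: draw each gate across its edge, and $C_x$ around $x$.

A *plan* consists of signs $\sigma(x)\in\{+1,-1\}$ and an orientation $\Rightarrow$ of those edges of $\Gamma$ whose endpoints have equal signs. We write $S(x)$ for the set of vertices reachable from $x$ along $\Rightarrow$, including $x$. The sign $\sigma(x)$ is the direction in which we want to traverse $C_x$. The relation $x\Rightarrow y$ means that $x$ finds the common gate blocked and makes a detour around $C_y$.

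**Lemma 4.** Given a plan in which $\Rightarrow$ is acyclic, let
$$\beta(x)=2+\sum_{w\in S(x)}(2\deg(w)-2).$$
Then $R(\Gamma)$ has an orientation with $\ell(e)\le\beta(x)$ for every connector $e$ of $x$, and $\ell(e)\le\max_x\beta(x)$ for every gate $e$.

*Proof.* Orient the connectors of $x$ along $\sigma(x)C_x$. If $x\Rightarrow y$, orient the gate of $xy$ along $\sigma(y)C_y$. If $x$ and $y$ have different signs, then $\sigma(x)C_x$ and $\sigma(y)C_y$ agree on their gate, and we use this direction.

Consider the circulation $\sum_{w\in S(x)}\sigma(x)C_w$. Gates between two members of $S(x)$ cancel. If $w\in S(x)$ and $y\notin S(x)$ are adjacent, then $w\not\Rightarrow y$, so their gate is oriented along $\sigma(x)C_w$. The circulation therefore follows the orientation, and it decomposes into directed cycles.

Since $S(x)$ spans at least $|S(x)|-1$ edges of $\Gamma$, the circulation uses at most $\beta(x)$ edges. These include the connectors of $x$ and the gate of every edge $xy$ with $y\notin S(x)$. By acyclicity, every gate is of this form for one of its endpoints. ∎

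The next lemma is a converse. We call a cycle of $R(\Gamma)$ *short* if it has fewer edges than the girth of $\Gamma$.

**Lemma 5.** Suppose that $R(\Gamma)$ is oriented so that every edge lies on a short directed cycle. Then there is a plan such that every short directed cycle through a connector of $x$ has at least $2\deg(x)+2|S(x)|-2$ edges.

*Proof.* Let $Z$ be a short directed cycle. We first show that, for each $x$, the flow of $Z$ in the direction of $C_x$ is the same on all connectors of $x$.

Let $F$ be the set of edges of $\Gamma$ whose gate has an endpoint on $Z$. As $Z$ is short, $F$ is a forest. Let $e$ and $e'$ be the connectors of $x$ just before and just after the gate of $xy$. If $xy\notin F$, both carry flow zero.

Otherwise, let $T$ be the component of $y$ in $F-xy$. Let $U$ be the set of endpoints of the gates of $T+xy$. An edge of $Z$ with exactly one endpoint in $U$ is a connector between the gates of two edges of $F$, exactly one of which is in $T+xy$. The common vertex of these two edges can only be $x$, so the connector is $e$ or $e'$. Since $Z$ enters $U$ as often as it leaves, $e$ and $e'$ carry the same flow.

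Denote the common flow on the connectors of $x$ by $z_x\in\{-1,0,1\}$. By conservation at $(x,y)$,
$$\text{the gate of } xy \text{ carries flow } z_x-z_y \text{ in the direction of } C_x. \tag{1}$$

Every connector lies on a short directed cycle. Hence all connectors of $x$ are oriented along $\sigma(x)C_x$ for a single sign $\sigma(x)$, and every short directed cycle has $z_x\in\{0,\sigma(x)\}$. Write $x\Rightarrow y$ if the gate of $xy$ is oriented against $\sigma(x)C_x$.

Suppose that $z_x\neq0$ and $x\Rightarrow y$. By (1), the flow on the gate in the direction of $\sigma(x)C_x$ is $1-\sigma(x)z_y$. It cannot be positive, so $z_y=\sigma(x)$. In particular, $x\Rightarrow y$ implies $\sigma(x)=\sigma(y)$. Conversely, if adjacent vertices have equal signs, exactly one of $x\Rightarrow y$ and $y\Rightarrow x$ holds. Thus we have a plan.

Now let $Z$ contain a connector of $x$, and put $S'=\{w: z_w\ne0\}$. We have just shown that $S(x)\subseteq S'$. The cycle $Z$ contains all connectors of the vertices in $S'$. So $S'$ has fewer vertices than the girth, and induces a forest. By (1), $Z$ also contains every gate between $S'$ and its complement. Its number of edges is therefore at least
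$$2\sum_{w\in S'}\deg(w)-2(|S'|-1)\ \ge\ 2\deg(x)+2|S'|-2 .\qquad∎$$

**Lemma 6.** Let $\Gamma$ have maximum degree at most $d$ and girth $g$. Then
$$\min\{g,\ 2^{\chi(\Gamma)/2}\}\ \le\ \operatorname{cyc}(R(\Gamma))\ \le\ 2d^{\chi(\Gamma)+1}.$$

*Proof.* **Upper bound.** Take a proper colouring with colours $1,\dots,\chi(\Gamma)$. Give all vertices the sign $+1$, and direct every edge towards the smaller colour. Then $|S(x)|\le d^{\chi(\Gamma)}$, and Lemma 4 applies.

**Lower bound.** Suppose that $L=\operatorname{cyc}(R(\Gamma))<g$. Lemma 5 gives a plan with $|S(x)|\le L/2$ for all $x$. Each $S(x)$ thus induces a forest in $\Gamma$. It follows that $\Rightarrow$ is acyclic. It also follows that, for distinct out-neighbours $y,y'$ of $x$, the sets $S(y)$ and $S(y')$ are disjoint and avoid $x$.

We now use the classical analysis of first-fit colouring on trees. Let $c(x)$ be the least non-negative integer that differs from $c(y)$ for all $y$ with $x\Rightarrow y$. By induction,
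$$|S(x)|\ge 1+\sum_{i<c(x)}2^i=2^{c(x)}.$$
Hence $c$ takes at most $\log L$ values. The pairs $(\sigma(x),c(x))$ form a proper colouring of $\Gamma$, so $\chi(\Gamma)\le2\log L$. ∎

Together with Lemma 8 below, which carries out Step 1, this gives the main theorem.

**Theorem 7.** Let $0<\varepsilon<1/2$.

1. For cubic graphs on $n$ vertices in their own shortest-path metric, it is NP-hard to distinguish $\operatorname{opt}(G)\le(\log n)^{\varepsilon}$ from $\operatorname{opt}(G)\ge(\log n)^{1-\varepsilon}$.
2. For Euclidean graphs of maximum degree three on $n$ points in $\mathbb R^2$, it is NP-hard to approximate $\operatorname{opt}(G)$ within a factor $(\log n)^{1-\varepsilon}$.

*Proof.* Let $\Gamma$ be the graph that Lemma 8 produces from an instance with $N$ vertices, and let $G=R(\Gamma)$. For a yes-instance, Lemma 6 gives
$$\operatorname{cyc}(G)\le 2d^{K+1}=(\log N)^{o(1)}.$$
For a no-instance, it gives
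$$\operatorname{cyc}(G)\ge\min\{g,\log N\}\ge(\log N)^{1-o(1)}.$$
The first claim follows from Lemma 2, and the second from Lemma 3 with all budgets equal to one. In both cases $N\le n\le N^{O(1)}$, so $\log n=\Theta(\log N)$. ∎

### 3.1 Colouring Graphs of Large Girth

A gap in the chromatic number is not sufficient on its own, because the upper bound of Lemma 6 depends on the degree and the lower bound on the girth. We control all three parameters at once.

The gap is amplified by the derandomised graph product of Alon, Feige, Wigderson and Zuckerman [1]. Replacing vertices by large sets to increase the girth is also a known idea [15], derandomised by Kun [13]. We give a direct construction, since we need explicit bounds.

**Lemma 8.** In polynomial time, an instance of Fact A with $N$ vertices, $N$ sufficiently large, can be mapped to a connected graph $\Gamma$ and integers $K,d$ such that:

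1. $\Gamma$ has between $N$ and $N^{O(1)}$ vertices, all with degree between $2$ and $d$;
2. the girth satisfies $g\ge(\log N)^{1-o(1)}$, and $d^{K+1}=(\log N)^{o(1)}$;
3. $\chi(\Gamma)\le K$ for a yes-instance, and $\chi(\Gamma)\ge2\log\log N$ for a no-instance.

*Proof.* Let $\Gamma_0$ be the instance. The *density* of a vertex set is its size divided by the number of vertices.

**Independent sets.** Let $\Gamma_1$ be the Cartesian product of $\Gamma_0$ and a triangle. Its vertices are the pairs $(v,i)$ with $i\in\mathbb Z_3$, and it is $7$-regular. A proper $3$-colouring $c$ of $\Gamma_0$ yields the proper $3$-colouring $c(v)+i$ of $\Gamma_1$.

An independent set $I$ of $\Gamma_1$ is a proper partial $3$-colouring of $|I|$ vertices of $\Gamma_0$. Any completion of it has at most $5(N-|I|)$ monochromatic edges. For a no-instance, $I$ therefore has density at most $\mu_0=(1-\psi/2)/3$.

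**Amplification.** Fix $\lambda>0$ with $\mu=\mu_0+\lambda<1/3$. Take the $D$-regular expander of Fact C on $V(\Gamma_1)$, with normalised adjacency matrix $A$. Let $t$ be the least integer for which
$$Q:=\mu^{-(t-1)}\ge4\log\log N,$$
and put $K=3^t$.

The vertices of $\Gamma_2$ are the walks $(v_1,\dots,v_t)$ in the expander. Two walks are adjacent if, for some $i$, their $i$-th vertices are adjacent in $\Gamma_1$. There are $3ND^{t-1}$ walks, and each has between one and $d_2=7tD^{t-1}$ neighbours. For a yes-instance, colouring each position separately gives $\chi(\Gamma_2)\le K$.

For a no-instance, consider an independent set of $\Gamma_2$. The $i$-th vertices of its walks form an independent set $I_i$ of $\Gamma_1$. Let $P_i$ be the coordinate projection onto $I_i$, and let $u$ be the constant unit vector. Since $\|A-uu^{\mathsf T}\|\le\lambda$, we have $\|P_iAP_{i+1}\|\le\mu_0+\lambda=\mu$. The density of the independent set is thus at most
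$$u^{\mathsf T}P_1AP_2A\cdots AP_tu\le\mu^{t-1}=1/Q .$$

**Permutations.** Choose primes $p\in[10Q^2,20Q^2]$ and $q\in[N,2N]$, both congruent to $1$ modulo $4$. They exist for large $N$. Decompose the graph of Fact D into $p+1$ perfect matchings, and use one of them to identify its two sides with a set $X$. The matchings become permutations $\mathrm{id},\tau,\pi_1,\dots,\pi_{p-1}$ of $X$. They have two properties.

**(a)** *A non-empty reduced word in $\tau,\pi_1,\dots,\pi_{p-1}$ and their inverses that fixes a point has length at least $\log_pq$.*

Indeed, each letter corresponds to two steps in the bipartite graph, one of them along $\mathrm{id}$. Cancelling consecutive steps along $\mathrm{id}$ leaves a non-empty closed walk without backtracking. Such a walk contains a cycle.

**(b)** *If $Y,Y'\subseteq X$ both have size at least $|X|/Q$, then some $\pi_i$ maps a point of $Y$ into $Y'$.*

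Indeed, the sum of the permutation matrices of the $\pi_i$ has norm at most $2\sqrt p+2$ on the vectors orthogonal to the constants. The number of pairs $(h,i)$ with $h\in Y$ and $\pi_i(h)\in Y'$ is therefore at least
$$(p-1)\frac{|Y||Y'|}{|X|}-(2\sqrt p+2)\sqrt{|Y||Y'|}.$$
This is positive, since $\sqrt p-1>2Q$.

**Large girth.** Properly colour the edges of $\Gamma_2$ with colours $1,\dots,2d_2$, and direct them arbitrarily. The graph $\Gamma_3$ has vertex set $V(\Gamma_2)\times X$. For every edge from $x$ to $y$ of colour $j$, every $h\in X$ and every $i$, join
$$(x,h)\quad\text{to}\quad\bigl(y,\ \tau^j\pi_i\tau^{-j}(h)\bigr).$$

A cycle of length $k\ge2$ in $\Gamma_3$ spells a word in the elements $(\tau^j\pi_i\tau^{-j})^{\pm1}$ that fixes a point. Consecutive edges of the cycle have different labels $(j,i)$, because each label occurs at most once at a vertex. So no letter $\pi_i^{\pm1}$ cancels when the word is expanded and reduced. By (a), $(4d_2+1)k\ge\log_pq$.

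For a yes-instance, $\Gamma_3$ inherits a $K$-colouring from $\Gamma_2$. For a no-instance, let $I$ be independent in $\Gamma_3$. Call $x$ *heavy* if $I$ contains at least $|X|/Q$ vertices of $\{x\}\times X$. Property (b) is preserved under conjugation by $\tau^j$, so the heavy vertices are independent in $\Gamma_2$. Hence $I$ has density at most $2/Q$, and $\chi(\Gamma_3)\ge Q/2\ge2\log\log N$.

To obtain $\Gamma$, link the components of $\Gamma_3$ in a path by single edges. This changes neither the girth nor the chromatic number. All degrees lie between $2$ and $d=pd_2$.

**Parameters.** We have $Q=\Theta(\log\log N)$ and $t=O(\log Q)$. So $d_2$, $p$ and $d$ are $Q^{O(1)}$. The graph has $N^4Q^{O(1)}$ vertices, and its girth is at least $(\log N)/Q^{O(1)}$. Since $1/\mu>3$, there is a constant $\kappa>0$ with $K=O(Q^{1-\kappa})$. Therefore
$$d^{K+1}=2^{O(Q^{1-\kappa}\log Q)}=2^{o(\log\log N)}=(\log N)^{o(1)}.\qquad∎$$

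### 3.2 Plane Graphs

The graphs of Lemma 8 are far from planar. However, Lemmas 4 and 5 also give a short reduction for plane graphs.

**Theorem 9.** For plane graphs of maximum degree three, it is NP-hard to approximate $\operatorname{opt}(G)$ within a factor $1.01$.

*Proof.* Take a formula as in Fact B, with a plane embedding of its incidence graph and clause path. By repeating literals, assume that every clause has three incidence edges. Modify the embedded graph as follows.

- Replace each edge of the clause path by five parallel edges.
- Replace each variable by a cycle with one vertex per occurrence, allowing loops and parallel edges.
- Subdivide every edge. A negative occurrence becomes a path of $33$ edges, and every other edge a path of $32$ edges.

The resulting plane graph $\Gamma$ has girth at least $32$ and degrees between $2$ and $13$. All neighbours of clause vertices have degree two.

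In the planar graph $R(\Gamma)$, give the connectors of $x$ the budget $2\deg(x)+4$ if $x$ is a clause vertex, and $2\deg(x)$ otherwise. Give all gates the budget $30$.

Given signs on $V(\Gamma)$, call an edge a *defect* if its endpoints have equal signs. Call the signs *good* if every defect is incident to a clause vertex, and every clause vertex has at most two defects.

We first show that good signs exist if and only if $\operatorname{cyc}_b(R(\Gamma))\le1$. Given good signs, direct each defect away from its clause vertex and apply Lemma 4. Conversely, suppose that all budgets are met. Lemma 5 gives a plan with $|S(x)|\le3$ for clause vertices and $|S(x)|=1$ for all other vertices. Its signs are good.

Next we show that good signs exist if and only if the formula is satisfiable. Given a satisfying assignment, give the sign $+1$ to all clause vertices and to the occurrence vertices of true variables. Give $-1$ to the other occurrence vertices. Alternate the signs along each subdivided edge, starting from the variable in the case of a literal. The only defects are the last edges of the paths of false literals, so the signs are good.

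Conversely, take good signs. The five paths between consecutive clauses contain at most four defects. One of them has none, so the two clause vertices have equal signs. We may thus assume that all clause vertices have sign $+1$. The occurrence vertices of a variable also have a common sign, and we set the variable to true if it is $+1$. Each clause has a literal path without a defect, and this literal is true.

Since the budgets are integers of size at most $30$, an unsatisfiable formula gives $\operatorname{cyc}_b(R(\Gamma))\ge31/30$. The theorem follows from Lemma 3 and $31/30>1.01\cdot1.02$. ∎

## 4 Complete Graphs

In a complete graph, every pair of points has many possible round trips. To control them, we make most pairs harmless by adding small clusters. These play a similar role to the pairs of nearby points in the reduction of [5].

Consider a finite metric space with minimum distance $\delta$, whose points are divided into *terminals* and *helpers*. Let $0<\eta\le\delta/10$. Replace each helper by a *cluster* of three points of diameter at most $\eta$, so that the other distances to it change by at most $\eta$. A pair of terminals $p,q$ is *covered* if some helper $h$ satisfies
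$$|ph|+|hq|\le|px|+|xq|\qquad\text{for all terminals }x\ne p,q.$$

**Lemma 10.** Every orientation of the edges between terminals extends to a tournament in which all covered pairs, and all pairs containing a cluster point, have dilation $1+O(\eta/\delta)$.

*Proof.* Orient each cluster as a directed triangle. Between a cluster and any terminal or other cluster, orient the edges so that both directions occur.

A pair inside a cluster has dilation one. Any other pair $p,q$ with a cluster point has a closed walk of length $2|pq|+O(\eta)$.

For a covered pair, choose the helper $h$ that minimises $|ph|+|hq|$. Whichever way $pq$ is oriented, we can return through the cluster of $h$. This closed walk has length $|pq|+|ph|+|hq|+O(\eta)$, which is $|\Delta^*(p,q)|+O(\eta)$. ∎

Both reductions below start from the NP-complete problem of $4$-colouring a graph $\Gamma$. We write the colour of a vertex $v$ as two bits $v_1,v_2$. An edge $uv$ then imposes the clause
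$$(u_1\ne v_1)\ \lor\ (u_2\ne v_2). \tag{2}$$

**Theorem 11.** For every $\varepsilon>0$, it is NP-hard to distinguish metric spaces that have a tournament of dilation at most $1+\varepsilon$ from those in which every tournament has dilation at least $3/2$. Hence, unless P = NP, the best ratio achievable in polynomial time for complete graphs is exactly $3/2$.

*Proof.* We define a bipartite graph. Its terminals are the vertices of $\Gamma$ and two vertices $o_1,o_2$, each joined to all of $V(\Gamma)$. For every non-adjacent pair $u,v$ of $\Gamma$, add a helper joined to $u$ and $v$. Add one more helper $h_0$ joined to $o_1$ and $o_2$.

Take the shortest-path metric of this graph. Replace each helper by three copies at mutual distance $\eta$, keeping all other distances.

The pair $o_1,o_2$ and the non-adjacent pairs of $\Gamma$ are covered, as each has a helper on a shortest path. A pair $u,o_k$ is covered by $h_0$: we have $|uh_0|+|h_0o_k|=3$, and by parity no third point does better. Only the edges $uv$ of $\Gamma$ remain. For these, $|uv|=2$ and $|\Delta^*(u,v)|=4$, and the only points at distance one from both are $o_1$ and $o_2$.

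Let the bit $v_k$ be the direction of the edge $vo_k$. If $\Gamma$ is $4$-colourable, orient these edges according to a proper colouring. By (2), every edge $uv$ of $\Gamma$ has a directed path of length two through some $o_k$. Orient $uv$ to close it, which gives dilation one. For small $\eta$, Lemma 10 yields a tournament of dilation at most $1+\varepsilon$.

If $\Gamma$ is not $4$-colourable, every tournament violates (2) for some edge $uv$. Then neither path $u\,o_k\,v$ is directed. By parity, every directed path between $u$ and $v$, other than the edge itself, has length at least four. The edge serves only one direction. So the round trip has length at least six, and the dilation is at least $3/2$.

Finally, every tournament has dilation at least one, so the algorithms of [3, 11] achieve the ratio $3/2$. ∎

**Theorem 12.** There is a constant $\gamma>0$ such that it is NP-hard to distinguish point sets in $\mathbb R^2$ that have a tournament of dilation at most $1+\gamma/2$ from those in which every tournament has dilation greater than $1+\gamma$.

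*Proof.* We take $\gamma=10^{-8}$. Number the variables and the clauses (2) together as $1,\dots,m$.

**Wires.** A variable $i$ gets the two lines $x=100i$ and $y=100i$. A clause $j$ gets the four lines $x=100j$, $x=100j+1$, $y=100j$ and $y=100j+1$, called its left, right, bottom and top lines. All these lines are *wires*.

On each wire, place a terminal at the coordinates $50,150,\dots,100m+50$. A wire has *value* one if all edges between its consecutive terminals point right or up. It has value zero if they all point left or down.

**Gadgets.** The remaining terminals form gadgets. Each gadget consists of three or four corners of a unit square, and one diagonal of this square is its *key pair*.

A *link* at the crossing $o$ of two wires has the terminals $o,a,b$ and the key pair $a,b$. There are two types:

- type I has $a=o+(1,0)$ and $b=o-(0,1)$;
- type II has $a=o-(1,0)$ and $b=o+(0,1)$.

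In both types, the path $a\,o\,b$ is directed exactly when the two wires have equal values.

Link the two wires of each variable by type I. For the clause of an edge $uv$, link the bottom and top lines to the vertical wires of $u_1$ and $u_2$, respectively. Link the left and right lines to the horizontal wires of $v_1$ and $v_2$, respectively. Use type I for the bottom and right lines, and type II for the other two.

The *clause gadget* of $j$ consists of all four corners of the square bounded by its wires. Relative to $(100j,100j)$, these are $o=(0,0)$, $o'=(1,1)$ and the key pair $a=(1,0)$, $b=(0,1)$. The path $a\,o\,b$ is directed exactly when the bottom an left v l differ. The path $a\,o'\,b$ is directed exactly when the top and right values differ.

All terminals have integer coordinates. Each gadget lies within distance $3$ of its own point of $100\mathbb Z^2$. Consecutive terminals on a wire have distance $1$, or between $48$ and $100$.

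**Helpers.** Call a point $h$ *safe* if it has distance at least $1/10$ from every wire and $|ah|+|hb|\ge2.1$ for every key pair $a,b$. We leave key pairs and non-consecutive terminals on a common wire uncovered. Every other pair $p,q$ of terminals gets a safe helper that covers it.

**Case 1:** $p$ and $q$ are consecutive on a wire.

Let $s=|pq|$. Take a unit grid cell that borders the middle of the segment $pq$ and is not the square of a gadget. Its centre $h$ is safe, since its distance sum to any key pair is at least $(\sqrt2+\sqrt{10})/2>2.1$.

The projection of $h$ splits $pq$ into parts of length at least $s/3$, so $|ph|+|hq|\le s+3/(4s)$. Any other terminal has distance sum at least $s+2$ if it lies on this wire. Otherwise, its distance sum is at least $\sqrt{s^2+4}\ge s+1/s$.

**Case 2:** $p,q$ is the diagonal $o,o'$ of a clause gadget.

The point $h=o-(1/5,1/5)$ is safe. Its distance sum is $1.4\sqrt2<2$, while every other terminal has distance sum at least $2$.

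**Case 3:** $p$ and $q$ share neither a wire nor a gadget.

It suffices to find a safe point on the segment $pq$. The coordinates of $p$ and $q$ are integers, and the segment does not lie on a wire. So at most a fifth of it is within distance $1/10$ of a horizontal wire, and the same holds for vertical wires.

Points with distance sum below $2.1$ to a key pair lie in the disks of radius $3$ around $100\mathbb Z^2$. If the segment meets such a disk, then $|pq|\ge47$. The disks then cover a length of at most $6(1+|pq|/94)<|pq|/5$. Hence at least two fifths of the segment are safe, and we can pick a safe point with polynomially bounded denominators.

Merge coinciding helpers, so that $\delta$ is at least an inverse polynomial. Replace each helper $h$ by the points $h$, $h+(\eta/2,0)$ and $h+(0,\eta/2)$, where $\eta$ is a sufficiently small constant multiple of $\delta$.

**Yes-instances.** Orient the wires according to a satisfying assignment. Two non-consecutive terminals on a wire are joined by a straight directed path, and we orient their own edge to close it. Each key pair is joined by a directed path of length two in its gadget, which we close in the same way. All these pairs have dilation one. By Lemma 10, the remaining pairs can be given dilation at most $1+\gamma/2$.

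**No-instances.** Suppose that some tournament has dilation at most $1+\gamma$. Let $p,r,q$ be three consecutive terminals on a wire, and let $s=|pq|\le200$. Every other point lies on the wire beyond $p$ or $q$, or has distance at least $1/20$ from the wire. A closed walk through $p$, $q$ and such a point has length at least
$$s+\sqrt{s^2+1/100}\ \ge\ 2s+10^{-5}\ >\ (1+\gamma)\,2s.$$
So $p,r,q$ form a directed triangle. It follows that every wire has a value.

A key pair $a,b$ has $|\Delta^*(a,b)|=2+\sqrt2$. Every point outside its gadget has distance sum at least $2.05$ to $a$ and $b$, so the shortest round trip stays in the gadget. One of its two halves is not the edge $ab$. This half cannot visit both $o$ and $o'$, since the round trip would then have length at least $2+2\sqrt2$. It is therefore a directed path through a single corner.

Thus linked wires have equal values, and all clauses (2) are satisfied. This is impossible if $\Gamma$ is not $4$-colourable. ∎

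## 5 Conclusion and Outlook

We have shown that the best orientation of a geometric graph is NP-hard to approximate within $(\log n)^{1-\varepsilon}$. The problem has no approximation scheme on plane graphs or on complete Euclidean graphs, unless P = NP. For complete graphs in metric spaces, the approximation threshold is exactly $3/2$.

Only the last of these bounds is shown to be tight. In particular, is there an $O(\log n)$-approximation for general graphs? The constants in Theorems 9 and 12 have not been optimised.

In the first part of Theorem 7, the yes-instances have dilation $(\log n)^{o(1)}$. The Euclidean instances of Lemma 3, by contrast, have polynomially large dilation. It would be interesting to know how hard it is to orient a Euclidean graph whose optimum is bounded by a constant.
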